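# Hankel operators and the ordered points of determinantal random point fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blower showed that a linear system with trace class Gramians of norm less than one gives a determinantal random point field, whose gap probability is governed by a Gelfand–Levitan equation. This paper finds the exact range of that construction. For an operator-valued scattering function that is square integrable at infinity, the field exists if and only if the Hankel operators are contractions, and a Gelfand–Levitan formula then holds without smoothness or compactness. The kernels so obtained are precisely the locally trace class positive contractions that decrease to zero under translation. If the field has a last point, then the $k$th largest point has a log-concave distribution function for every $k$. Conversely, every positive log-concave distribution function with locally absolutely continuous derivative is the law of the last point for the square of a real Hankel operator, and no other laws occur.

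## 1. Introduction

At the edge of the spectrum, many random matrix ensembles are described by a determinantal random point field whose kernel is a product of Hankel operators. For the Airy kernel, Tracy and Widom [19] proved that the last point has distribution function
$$\det(I-\Gamma_x^2)=\exp\Bigl(-\int_x^\infty (t-x)q(t)^2\,dt\Bigr),\tag{1.1}$$
where $\Gamma_x$ has kernel $\mathrm{Ai}(x+s+t)$ on $L^2(0,\infty)$ and $q$ solves the second Painlevé equation.

Blower [5, Theorem 1.2] replaced $\mathrm{Ai}$ by the function $\phi(t)=Ce^{-tA}B$ of a linear system with scalar input and output. Assuming that both Gramians are trace class and of norm less than one, he constructed a determinantal field and expressed the logarithmic derivative of the determinant through a Gelfand–Levitan equation.

Krajenbrink [14] extended (1.1) to general Hankel products, and Bothner [6, §2.1] gave a rigorous treatment for scalar $C^1$ functions. He assumes that the functions and their derivatives give Hilbert–Schmidt Hankel operators, together with domination, decay and invertibility conditions. Matrix and operator-valued versions are known for particular families; see [1, 3] and, most recently, [7]. Several of these papers allow non-self-adjoint kernels, which we do not consider.

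We determine for which $\phi$ the construction works, what it implies for the points below the last, and which laws it produces.

**Definition** *(Scattering function).* Let $H_0,H_1$ be nonzero separable complex Hilbert spaces. Write $c^1$ for the trace class, $c^2$ for the Hilbert–Schmidt class with norm $\|\cdot\|_2$, and $\dagger$ for the adjoint. Fix $a\in[-\infty,\infty)$. A scattering function is a measurable $\phi:(a,\infty)\to c^2(H_0,H_1)$ such that
$$n_x(\phi)^2=\int_x^\infty\|\phi(t)\|_2^2\,dt<\infty\qquad(x>a).$$
Its kernel and its Hankel operators are
$$K(x,y)=\int_0^\infty\phi(x+r)\phi(y+r)^\dagger dr,\qquad \Gamma_xf(s)=\int_0^\infty\phi(x+s+t)f(t)\,dt.\tag{1.2}$$
We call $\phi$ *contractive* if $\Gamma_x:L^2((0,\infty);H_0)\to L^2((0,\infty);H_1)$ has norm at most one for all $x>a$. Let $X$ be the space of scattering functions such that
$$\|\phi\|_{(x)}^2=\int_x^\infty(t-x)\|\phi(t)\|_2^2\,dt<\infty\qquad(x>a).$$

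The condition $n_x(\phi)<\infty$ says only that the intensity $\operatorname{trace}K(x,x)$ is finite. When $H_1=\mathbf C$, our fields live on $(a,\infty)$. In general they live on $\dim H_1$ copies of this interval, and $\nu(x,b)$ counts the points in all the copies of $(x,b)$. We use the following results of Macchi and Soshnikov; see [18, 12].

**Lemma 1.1.** *Let $K$ be a continuous positive semidefinite kernel whose compressions $K_{(x,b)}$ to $L^2((x,b);H_1)$ are trace class for $a<x<b<\infty$. There is a determinantal random point field with kernel $K$ if and only if $K\le I$. In that case, for $a<x<b\le\infty$, either $K_{(x,b)}$ is trace class and*
$$\mathbf Ez^{\nu(x,b)}=\det\bigl(I+(z-1)K_{(x,b)}\bigr),$$
*or it is not trace class and $\nu(x,b)=\infty$ almost surely.*

For $z\ge0$, we consider the Gelfand–Levitan equation on $H_1\oplus H_0$,
$$T(x,s)+\Phi(x+s)+\int_0^\infty\Phi(x+s+t)T(x,t)\,dt=0,\qquad
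\Phi=\begin{bmatrix}0&\phi\\(1-z)\phi^\dagger&0\end{bmatrix}.\tag{1.3}$$
By $\operatorname{trace}T$ we mean the sum of the traces of the two diagonal blocks. Our main results are the next three theorems.

**Theorem 1.2.** *Let $\phi$ be a scattering function.*

*(i) There is a determinantal random point field with kernel (1.2) if and only if $\phi$ is contractive.*

*(ii) Let $\phi$ be contractive and $x>a$. Suppose that $z>0$, or that $z=0$ and $\|\Gamma_x\|<1$. Then (1.3) has a unique solution $T(x,\cdot)\in L^2((0,\infty);c^2)$. The function $s\mapsto T(x,s)+\Phi(x+s)$ is continuous from $[0,\infty)$ to $c^1$, so $T(x,0)$ is defined. If $-q_z(x)$ denotes its upper right block, then*
$$\lim_{b\to\infty}\frac{\partial}{\partial x}\log\mathbf Ez^{\nu(x,b)}=\frac12\operatorname{trace}T(x,0)=(1-z)\int_x^\infty\|q_z(t)\|_2^2\,dt.\tag{1.4}$$

*(iii) For contractive $\phi$, the numbers $\nu(x,\infty)$ are almost surely finite if and only if $\phi\in X$. In that case $\|\Gamma_x\|<1$ for all $x>a$. For all $z\geq0$, the generating function $g_x(z)=\mathbf Ez^{\nu(x,\infty)}$ satisfies $\frac{\partial}{\partial x}\log g_x(z)=\frac12\operatorname{trace}T(x,0)$ and*
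$$g_x(z)=\det\bigl(I+(z-1)\Gamma_x\Gamma_x^\dagger\bigr)=\exp\Bigl((z-1)\int_x^\infty(t-x)\|q_z(t)\|_2^2\,dt\Bigr).\tag{1.5}$$

Part (ii) applies even when the determinant in (1.5) does not exist.

**Theorem 1.3.** *Let $\phi\in X$ be contractive. For every $k\ge1$, the distribution function $F_k(x)=\mathbf P[\nu(x,\infty)<k]$ of the $k$th largest point is positive, continuously differentiable and log-concave on $(a,\infty)$.*

**Theorem 1.4.** *(i) The map $\phi\mapsto q_0$ is a bijection from the contractive elements of $X$ onto $X$.*

*(ii) For a function $F$ on $(a,\infty)$, the following are equivalent:*

- *(a) $F=F_1$ for some spaces $H_0,H_1$ and some contractive $\phi\in X$;*
- *(b) $F(x)=\det(I-\Gamma_x^2)$ for some real scalar contractive $\phi\in X$;*
- *(c) $F>0$, $F(x)\to1$ as $x\to\infty$, and $\log F$ is concave with a locally absolutely continuous derivative.*

For $k=1$, Theorem 1.3 is immediate from (1.5); to our knowledge it is new for $k\ge2$. For $\beta$ ensembles with convex potentials and their soft edge limits, Baslingker, Krishnapur and Madiman [2] proved the stronger property that the ordered points have log-concave densities. That property fails in our class, by Example 5.2, so a different argument is needed.

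Theorem 1.4(i) is a relative of the strong Szegő theorem. Denisov [9, §14] proved a sharp continuous version of that theorem for scalar Krein systems, and Golinskii, Kheifets, Peherstorfer and Yuditskii [10] gave the scattering version for CMV matrices. We regard the scalar case of (i), for potentials in $L^2((0,\infty);(1+t)dt)$, as essentially known from this work. Here $\phi$ is operator-valued and nothing is assumed at the left endpoint, which may be $-\infty$. We have not found the classification (ii) elsewhere.

In section 2 we construct the fields and characterize their kernels. In section 3 we solve (1.3) and compare Theorem 1.2 with [5]. Section 4 proves Theorem 1.3 by means of a matrix inequality, and section 5 proves Theorem 1.4.

## 2. Hankel operators and their Gramians

Throughout, $\gamma=1-z$ and $S_r$ is the right shift by $r$. We define operators $u_x:H_0\to L^2((0,\infty);H_1)$ and $v_x:H_1\to L^2((0,\infty);H_0)$ by
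$$(u_xh)(s)=\phi(x+s)h,\qquad (v_x\eta)(s)=\phi(x+s)^\dagger\eta.$$
Both have Hilbert–Schmidt norm $n_x(\phi)$ and depend continuously on $x$ in that norm. We have
$$K(x,y)=v_x^\dagger v_y,\qquad \Gamma_xf(s)=v_{x+s}^\dagger f,\qquad \Gamma_{x+r}=\Gamma_xS_r=S_r^\dagger\Gamma_x.$$
For finite $b$, put $Q_{x,b}=\int_x^bv_yv_y^\dagger\,dy$. When $\Gamma_x$ is bounded, $\Gamma_x^\dagger f(s)=u_{x+s}^\dagger f$, and we have the Gramians
$$Q_x=\Gamma_x^\dagger\Gamma_x=\int_x^\infty v_yv_y^\dagger\,dy,\qquad K_x=\Gamma_x\Gamma_x^\dagger=\int_x^\infty u_yu_y^\dagger\,dy,\tag{2.1}$$
where the integrals converge strongly. Thus $Q_x$ and $K_x$ decrease in $x$, and their difference quotients converge in trace norm to $-v_xv_x^\dagger$ and $-u_xu_x^\dagger$. Also
$$\|\Gamma_x\|_2^2=\int_x^\infty n_y(\phi)^2\,dy=\|\phi\|_{(x)}^2.\tag{2.2}$$

**Proposition 2.1.** *(i) The field with kernel (1.2) exists if and only if $\phi$ is contractive. Then $\mathbf Ez^{\nu(x,b)}=\det(I-\gamma Q_{x,b})$.*

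*(ii) For contractive $\phi$, the numbers $\nu(x,\infty)$ are almost surely finite if and only if $\phi\in X$. Then $g_x(z)=\det(I-\gamma Q_x)=\det(I-\gamma K_x)$ and $\|\Gamma_x\|<1$ for all $x>a$.*

**Proof.** (i) The operator $Vf(y)=v_y^\dagger f$, from $L^2((0,\infty);H_0)$ to $L^2((x,b);H_1)$, is Hilbert–Schmidt. It satisfies $VV^\dagger=K_{(x,b)}$ and $V^\dagger V=Q_{x,b}$. As $b\to\infty$, $\langle Q_{x,b}f,f\rangle$ increases to $\|\Gamma_xf\|^2$. Hence $K\le I$ exactly when $\phi$ is contractive, and Lemma 1.1 applies.

(ii) The operator $K_x$ is a translate of $K_{(x,\infty)}$, so all but the last assertion follow from Lemma 1.1 and (2.2). Suppose that $\|\Gamma_x\|=1$. By compactness there is a unit vector $f$ with $\|\Gamma_xf\|=1$. Choose $d\in(a,x)$. For $0\le r\le x-d$ we have
$$\|\Gamma_dS_rf\|=\|\Gamma_{d+r}f\|\ge\|\Gamma_xf\|=1.$$
Since $\|\Gamma_d\|\le1$, each $S_rf$ lies in the finite-dimensional space $\ker(I-Q_d)$. But these translates are linearly independent, as their supports begin at different points. This is a contradiction. $\square$

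Hankel factorizations for kernels that arise from differential equations were obtained in [4] and [5, §3] by applying $\partial_x+\partial_y$. The same device characterizes our kernels completely.

**Proposition 2.2.** *Let $0\le K\le I$ on $L^2((a,\infty);H_1)$, with $K_{(x,b)}$ trace class for $a<x<b<\infty$. Then $K$ has the form (1.2), for some $H_0$ and some contractive $\phi$, if and only if $\langle KS_tf,S_tf\rangle$ decreases to zero as $t$ increases from $0$ to $\infty$, for every $f$.*

**Proof.** If (1.2) holds, then for compactly supported $f$,
$$\langle KS_tf,S_tf\rangle=\int_t^\infty\Bigl\|\int\phi(s+r)^\dagger f(s)\,ds\Bigr\|^2dr.\tag{2.3}$$
Necessity follows by density.

Conversely, on smooth compactly supported $H_1$-valued functions, the form
$$\langle Kf',f\rangle+\langle Kf,f'\rangle=-\frac{d}{dt}\Big|_{t=0}\langle KS_tf,S_tf\rangle$$
is nonnegative. So it equals $\|Jf\|^2$ for a linear map $J$ into a separable Hilbert space $H_0$, and $J$ is continuous for the Sobolev norm of $W^{1,2}$. Integrating in $t$ gives
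$$\langle Kf,f\rangle=\int_0^\infty\|JS_tf\|^2dt.\tag{2.4}$$

For $0<\varepsilon<1$, let $\rho_\varepsilon$ be a smooth probability density supported in $(0,\varepsilon)$. Let $Z_\varepsilon$ be convolution with $\rho_\varepsilon$, and put $\rho_{\varepsilon,s}=\rho_\varepsilon(\cdot-s)$. Define $\phi_\varepsilon$ by $\phi_\varepsilon(s)^\dagger\eta=J(\rho_{\varepsilon,s}\eta)$. If $(\eta_i)$ is an orthonormal basis of $H_1$, then (2.4) gives
$$n_s(\phi_\varepsilon)^2=\sum_i\|K^{1/2}(\rho_{\varepsilon,s}\eta_i)\|^2.$$
Let $P_E$ denote multiplication by the indicator of $E$. For $a<d<x$, we deduce that
$$(x-d)\,n_x(\phi_\varepsilon)^2\le\int_d^xn_s(\phi_\varepsilon)^2ds=\|K^{1/2}P_{(d,x+1)}Z_\varepsilon P_{(d,x)}\|_2^2\le\operatorname{trace}K_{(d,x+1)}.$$
Hence, along a sequence $\varepsilon\to0$, the $\phi_\varepsilon$ converge weakly in every $L^2((x,\infty);c^2)$ to a scattering function $\phi$. Since
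$$\int\phi_\varepsilon(s)^\dagger f(s)\,ds=JZ_\varepsilon f\to Jf,$$
we have $Jf=\int\phi(s)^\dagger f(s)\,ds$. Now (2.4) is (2.3) at $t=0$, which gives (1.2). Finally, $\phi$ is contractive because $K\le I$. $\square$

## 3. The Gelfand–Levitan equation

When the inverses exist, we write $R_x=(I-\gamma K_x)^{-1}$ and $\tilde R_x=(I-\gamma Q_x)^{-1}$, and put
$$q(x)=\phi(x)+\gamma v_x^\dagger\Gamma_x^\dagger R_xu_x.\tag{3.1}$$
For smooth scalar $\phi$, the next identity goes back to [19, 14, 6], and the underlying product rule to Pöppe [15]. Both sides turn out to be stable under an approximation that does not increase $\|\Gamma_x\|$, and this lets us dispense with smoothness and compactness.

**Lemma 3.1.** *Suppose that $n_d(\phi)<\infty$, that $\|\Gamma_d\|\le\theta$, and that $\gamma$ is real with $\gamma\theta^2<1$. Then for $x\ge d$,*
$$u_x^\dagger R_xu_x=\int_x^\infty q(t)^\dagger q(t)\,dt,\qquad v_x^\dagger\tilde R_xv_x=\int_x^\infty q(t)q(t)^\dagger dt.\tag{3.2}$$

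**Proof.** We have $\|R_x\|\le(1-\max(\gamma,0)\theta^2)^{-1}$ for $x\ge d$. Fix $h\in H_0$ and put $m(x)=\langle R_xu_xh,u_xh\rangle$.

First suppose that $\phi'\in L^2((d,\infty);c^2)$ and that the Hankel operators $\Gamma_x'$ of $\phi'$ are bounded. Then $\Gamma_x$ and $\Gamma_x^\dagger$ map $L^2$ into $W^{1,2}$, and differentiating the image replaces $\Gamma_x$ by $\Gamma_x'$. Put $f=R_xu_xh$ and $w=\Gamma_x^\dagger f$. Then $u_xh=f-\gamma\Gamma_xw$, so $f,w\in W^{1,2}$, and
$$f(0)=q(x)h,\qquad w(0)=u_x^\dagger f,\qquad w'=(\Gamma_x')^\dagger f.$$
We have $\partial_xR_x=-\gamma R_xu_xu_x^\dagger R_x$, and $\partial_x(u_xh)=(u_xh)'=f'-\gamma\Gamma_x'w$. Therefore
$$\begin{aligned}
m'(x)&=2\operatorname{Re}\langle f'-\gamma\Gamma_x'w,f\rangle-\gamma\|u_x^\dagger f\|^2\\
&=2\operatorname{Re}\langle f',f\rangle-2\gamma\operatorname{Re}\langle w,w'\rangle-\gamma\|w(0)\|^2\\
&=-\|f(0)\|^2.
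\end{aligned}$$
This proves
$$m(x)-m(y)=\int_x^y\|q(t)h\|^2dt\qquad(d\le x<y).\tag{3.3}$$

For general $\phi$, take $\rho_\varepsilon$ as in section 2 and put $\phi^\varepsilon(t)=\int\rho_\varepsilon(r)\phi(t+r)\,dr$. Its Hankel operators are
$$\Gamma_x^\varepsilon=\int\rho_\varepsilon(r)S_r^\dagger\Gamma_x\,dr=\int\rho_\varepsilon(r)\Gamma_xS_r\,dr.$$
These have norm at most $\theta$, and they converge strongly to $\Gamma_x$ together with their adjoints. The derivative of $\phi^\varepsilon$ is obtained by replacing $\rho_\varepsilon$ by $-\rho_\varepsilon'$. So it is square integrable with bounded Hankel operators, and (3.3) holds for $\phi^\varepsilon$.

As $\varepsilon\to0$, we have $\phi^\varepsilon\to\phi$ in $L^2$, so $u_x^\varepsilon\to u_x$ and $v_x^\varepsilon\to v_x$ in $c^2$. The resolvents are uniformly bounded and converge strongly. Hence $m^\varepsilon\to m$ pointwise. Likewise $(q^\varepsilon-\phi^\varepsilon)h\to(q-\phi)h$ pointwise and boundedly, so $q^\varepsilon h\to qh$ in $L^2(x,y)$. Thus (3.3) holds for $\phi$.

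Since $m(y)=O(n_y(\phi)^2)\to0$ as $y\to\infty$, the first identity follows. Replacing $\phi$ by $\phi^\dagger$ interchanges $u_x$ with $v_x$ and $K_x$ with $Q_x$. It also replaces $q$ by $q^\dagger$, because $R_x\Gamma_x=\Gamma_x\tilde R_x$. This gives the second identity. $\square$

**Proof of Theorem 1.2.** (i) This is Proposition 2.1(i).

(ii) The hypothesis gives $\gamma\|\Gamma_x\|^2<1$. We regard $T(x,\cdot)$ as a Hilbert–Schmidt operator from $H_1\oplus H_0$ into $L^2((0,\infty);H_1\oplus H_0)$. Then (1.3) reads
$$\begin{bmatrix}I&\Gamma_x\\ \gamma\Gamma_x^\dagger&I\end{bmatrix}T(x,\cdot)=-\begin{bmatrix}0&u_x\\ \gamma v_x&0\end{bmatrix}.$$
The block matrix on the left is invertible because $I-\gamma K_x$ is. So the unique solution is
$$T(x,\cdot)=\begin{bmatrix}\gamma\Gamma_x\tilde R_xv_x&-R_xu_x\\-\gamma\tilde R_xv_x&\gamma\Gamma_x^\dagger R_xu_x\end{bmatrix}.$$
By (1.3), each block of $T(x,s)+\Phi(x+s)$ is the product of $u_{x+s}^\dagger$ or $v_{x+s}^\dagger$ with a fixed Hilbert–Schmidt operator. It is therefore continuous in $c^1$. At $s=0$ we find
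$$T(x,0)=\begin{bmatrix}\gamma v_x^\dagger\tilde R_xv_x&-q(x)\\-\gamma q(x)^\dagger&\gamma u_x^\dagger R_xu_x\end{bmatrix}.$$
Thus $q_z$ is the function (3.1). By Lemma 3.1, each diagonal block has trace $\gamma\int_x^\infty\|q_z\|_2^2$.

By Proposition 2.1(i),
$$\frac{\partial}{\partial x}\log\mathbf Ez^{\nu(x,b)}=\gamma\operatorname{trace}\bigl(v_x^\dagger(I-\gamma Q_{x,b})^{-1}v_x\bigr).$$
As $b\to\infty$, these resolvents converge strongly and boundedly to $\tilde R_x$. Since $v_x\in c^2$, the traces converge, and we obtain (1.4).

(iii) By Proposition 2.1(ii), part (ii) applies for all $z\ge0$, and
$$\partial_x\log g_x(z)=\gamma\operatorname{trace}(v_x^\dagger\tilde R_xv_x).$$
Also $g_x(z)\to1$ as $x\to\infty$, so integration gives (1.5). $\square$

**Remarks 3.2.** (i) Under the hypotheses of [5, Theorem 1.2], $\Gamma_x$ is a product of two Hilbert–Schmidt operators of norm less than one. So $\phi$ is a contractive element of $X$, with $a=0$. The variable $x$ in [5] is half of ours, which accounts for the factor $\frac12$ in (1.4). Up to transposition and a constant change of basis, the solution in [5] is our $T(2x,y-x)$. Case (ii) there is our real scalar case with $z=0$. The signs in case (iii) there correspond to the complex scalar case with $z=2$, in agreement with [5, Lemma 6.3].

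(ii) The field in case (i) of that theorem has kernel $B^\dagger e^{-(x+y)A}B$ with $A\ge0$. Finiteness of the Gramian makes the range of $B$ orthogonal to $\ker A$. So this kernel is (1.2) for the row vector $B^\dagger(2A)^{1/2}e^{-tA}$, and Theorems 1.2 and 1.3 cover all three fields of [5].

(iii) The function $\phi(t)=1/(\pi t)$ on $(0,\infty)$ is contractive by Hilbert's inequality, but it is not in $X$. The field has no last point, yet (1.4) holds for all $z>0$.

## 4. The distribution of the ordered points

For a trace class operator $M\ge0$, define numbers $e_k(M)$ and operators $W_k(M)$ by the expansions near $z=0$
$$\det(I+zM)=\sum_{k\ge0}e_kz^k,\qquad \det(I+zM)\,M(I+zM)^{-1}=\sum_{k\ge0}W_kz^k.$$
Put $E_k=e_0+\dots+e_k$, so $E_k\ge1$.

For matrices, $W_k/e_k$ is the mean residual under volume sampling, which is studied in low rank approximation [11]. The monotonicity of $W_1/e_1=M-M^2/\operatorname{trace}M$ appears in [8]. We need a version for every $k$.

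**Lemma 4.1.** *If $0\le M\le M'$ are trace class, then $W_k(M)/E_k(M)\le W_k(M')/E_k(M')$ for all $k\ge0$.*

**Proof.** Both $e_k$ and $W_k=\sum_{j=0}^k(-1)^je_{k-j}M^{j+1}$ are continuous in trace norm. By compressing to finite dimensions and adding a small multiple of the identity, we may assume that $M$ is a positive definite matrix of size greater than $k$. As $M'-M$ is a sum of matrices $ww^\dagger$, it suffices to show that $W_k/E_k$ has a nonnegative derivative in each such direction. We denote this derivative by a dot.

Choose a basis in which $M=\operatorname{diag}(\mu_i)$. Let $e_k^i$ and $e_k^{ij}$ be the elementary symmetric functions of the eigenvalues with $\mu_i$, respectively $\mu_i$ and $\mu_j$, omitted. They vanish when the index is out of range. Then
$$W_k=\operatorname{diag}(\mu_ie_k^i)\ge0,\qquad \dot e_k=\sum_j|w_j|^2e_{k-1}^j.$$
With $G=(I+zM)^{-1}$, we have
$$\sum_k\dot W_kz^k=\det(I+zM)\bigl(z\langle Gw,w\rangle MG+Gww^\dagger G\bigr).$$
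Comparing coefficients gives
$$(\dot W_k)_{ii}=|w_i|^2e_k^i+\mu_i\sum_{j\ne i}|w_j|^2e_{k-1}^{ij},\qquad(\dot W_k)_{ij}=w_i\bar w_je_k^{ij}\quad(i\ne j).$$

Put $\Delta_{ij}=(e_{k-1}^{ij})^2-e_k^{ij}e_{k-2}^{ij}$, which is nonnegative by Newton's inequalities. Substituting
$$e_k=e_k^{ij}+(\mu_i+\mu_j)e_{k-1}^{ij}+\mu_i\mu_je_{k-2}^{ij},\qquad e_k^i=e_k^{ij}+\mu_je_{k-1}^{ij},$$
we obtain
$$e_ke_{k-1}^{ij}-e_k^ie_{k-1}^j=\mu_i\Delta_{ij},\qquad e_ke_k^{ij}=e_k^ie_k^j-\mu_i\mu_j\Delta_{ij}.$$
Also $e_k-\mu_ie_{k-1}^i=e_k^i$. So the matrix $Y=e_k\dot W_k-\dot e_kW_k$ has entries
$$Y_{ii}=|w_i|^2(e_k^i)^2+\mu_i^2\sum_{j\ne i}\Delta_{ij}|w_j|^2,\qquad Y_{ij}=w_i\bar w_j\bigl(e_k^ie_k^j-\mu_i\mu_j\Delta_{ij}\bigr).$$
Its quadratic form is a sum of squares:
$$\langle Y\xi,\xi\rangle=\Bigl|\sum_ie_k^iw_i\bar\xi_i\Bigr|^2+\sum_{i<j}\Delta_{ij}\,|\mu_i\xi_iw_j-\mu_j\xi_jw_i|^2.\tag{4.1}$$
Hence the positive semidefinite matrix $W_k/e_k$ has a nonnegative derivative.

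By Newton's inequalities again,
$$e_j\dot e_{j+1}-e_{j+1}\dot e_j=\sum_i|w_i|^2\bigl((e_j^i)^2-e_{j+1}^ie_{j-1}^i\bigr)\ge0.$$
So $e_j/e_k$ decreases for $j<k$, and $e_k/E_k$ increases. The product $W_k/E_k=(W_k/e_k)(e_k/E_k)$ therefore has a nonnegative derivative. $\square$

**Proof of Theorem 1.3.** By Proposition 2.1(ii), we have $\|K_x\|<1$. So
$$M_x=K_x(I-K_x)^{-1}=(I-K_x)^{-1}-I$$
is a nonnegative trace class operator on the fixed space $L^2((0,\infty);H_1)$. By (2.1), it decreases as $x$ increases.

Since $I+(z-1)K_x=(I-K_x)(I+zM_x)$, we have $g_x(z)=\det(I-K_x)\det(I+zM_x)$. Hence, for $k\ge0$,
$$F_{k+1}(x)=\det(I-K_x)\,E_k(M_x)>0.\tag{4.2}$$

For complex $z$ near $0$, locally uniformly in $x$, we can expand
$$g_x(z)\bigl(I+(z-1)Q_x\bigr)^{-1}=\sum_{k\ge0}D_k(x)z^k,$$
where the $D_k(x)$ are bounded operators that are continuous in $x$. We also have
$$\sum_{k\ge0}F_{k+1}(x)z^k=\frac{g_x(z)}{1-z},\qquad \frac{\partial_xg_x(z)}{1-z}=g_x(z)\operatorname{trace}\bigl(v_x^\dagger(I+(z-1)Q_x)^{-1}v_x\bigr).$$
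By Cauchy's formula for the coefficients, $F_{k+1}$ is continuously differentiable and
$$F_{k+1}'(x)=\operatorname{trace}\bigl(v_x^\dagger D_k(x)v_x\bigr).\tag{4.3}$$

Next, the identity
$$\Gamma_x(I+(z-1)Q_x)^{-1}\Gamma_x^\dagger=K_x(I+(z-1)K_x)^{-1}=M_x(I+zM_x)^{-1}$$
shows that $\Gamma_xD_k(x)\Gamma_x^\dagger=\det(I-K_x)W_k(M_x)$. Since $\Gamma_x^\dagger P_{(0,\varepsilon)}\Gamma_x=Q_{x,x+\varepsilon}$, it follows that
$$\det(I-K_x)\operatorname{trace}\bigl(P_{(0,\varepsilon)}W_k(M_x)\bigr)=\int_x^{x+\varepsilon}\operatorname{trace}\bigl(v_y^\dagger D_k(x)v_y\bigr)\,dy.$$
We divide by $\varepsilon$ and use (4.2) and (4.3) to obtain
$$\frac{F_{k+1}'(x)}{F_{k+1}(x)}=\lim_{\varepsilon\to0+}\frac1\varepsilon\operatorname{trace}\Bigl(P_{(0,\varepsilon)}\frac{W_k(M_x)}{E_k(M_x)}\Bigr).$$
For each $\varepsilon$, the trace is non-increasing in $x$ by Lemma 4.1. So the limit is non-increasing, and $\log F_{k+1}$ is concave. $\square$

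**Example 4.2.** Let $\sigma:\mathbf R\to[0,1]$ be non-decreasing with $\int_{-\infty}^0|r|^{1/2}\sigma(r)\,dr<\infty$, and consider
$$K(x,y)=\int_{-\infty}^\infty\sigma(r)\,\mathrm{Ai}(x+r)\,\mathrm{Ai}(y+r)\,dr.$$
For $\sigma(r)=(1+e^{-\alpha r})^{-1}$ with $\alpha>0$, this is the finite temperature Airy kernel of [13].

The Airy transform is unitary, so $0\le K\le I$. Translation by $t$ replaces $\sigma(r)$ by $\sigma(r-t)$, which decreases to zero. Further, $K_{(x,\infty)}$ has finite trace, because $\int_s^\infty\mathrm{Ai}^2$ is $O(|s|^{1/2})$ as $s\to-\infty$ and decays rapidly as $s\to\infty$. By Proposition 2.2 and Theorem 1.3, every ordered point of this field has a log-concave distribution function.

## 5. Scattering and inverse scattering

We now take $z=0$. By (3.1), $q_0=\phi+\mathcal N\phi$, where
$$\mathcal N\phi(t)=v_t^\dagger\,\Gamma_t^\dagger(I-\Gamma_t\Gamma_t^\dagger)^{-1}u_t.$$
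The value $\mathcal N\phi(t)$ depends only on the restriction of $\phi$ to $(t,\infty)$. So we can solve for $\phi$ from right to left, in the spirit of the layer stripping methods of inverse scattering. The identities of section 3 will prevent blow-up.

Suppose that the Hankel operators of $\phi$ and $\psi$ at $t$ have norm at most $\theta<1$, and that $n\ge\max(n_t(\phi),n_t(\psi))$. Put $C_\theta=2(1-\theta^2)^{-2}$. On the ball $\|\Gamma\|\le\theta$, the series $\sum_j\Gamma^\dagger(\Gamma\Gamma^\dagger)^j$ has norm at most $C_\theta/2$. Its Lipschitz constant there is at most $\sum_j(2j+1)\theta^{2j}\le C_\theta$. Using (2.2), we deduce that $\|\mathcal N\phi(t)\|_2\le C_\theta n^2$ and
$$\|\mathcal N\phi(t)-\mathcal N\psi(t)\|_2\le C_\theta\bigl(n\,n_t(\phi-\psi)+n^2\|\phi-\psi\|_{(t)}\bigr).\tag{5.1}$$

**Proof of Theorem 1.4.** (i) By (1.5), the map takes values in $X$. Fix $q\in X$. We call $\phi$ a *solution on* $(d,\infty)$ if $\|\phi\|_{(t)}<\infty$ and $\|\Gamma_t\|<1$ for all $t>d$, and $\phi+\mathcal N\phi=q$ almost everywhere on $(d,\infty)$. By Theorem 1.2(iii), we must show that there is exactly one solution on $(a,\infty)$.

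*A priori bounds.* For a solution we have $R_t\ge I$, so Lemma 3.1 and (1.5) give, for $t>d$,
$$n_t(\phi)\le n_t(q),\qquad\|\phi\|_{(t)}\le\|q\|_{(t)},\qquad1-\|\Gamma_t\|^2\ge\det(I-K_t)=e^{-\|q\|_{(t)}^2}.\tag{5.2}$$

*The solution near infinity.* Let $\delta=1/20$, and choose $b>a$ with $\|q\|_{(b)}\le\delta$. Consider the ball $\|\phi\|_{(b)}\le2\delta$ in $L^2((b,\infty),(t-b)dt;c^2)$. On this ball $\|\Gamma_t\|\le1/2$ for $t>b$.

For $\phi,\psi$ in the ball, the function $n(t)=\max(n_t(\phi),n_t(\psi))$ satisfies
$$(t-b)n(t)^2\le4\delta^2,\qquad\int_b^\infty n(t)^2dt\le8\delta^2.$$
Hence (5.1) and (2.2) give
$$\|\mathcal N\phi-\mathcal N\psi\|_{(b)}\le C_{1/2}(2\delta+6\delta^2)\|\phi-\psi\|_{(b)}\le\tfrac12\|\phi-\psi\|_{(b)}.$$
Since $\mathcal N0=0$, the map $\phi\mapsto q-\mathcal N\phi$ is a strict contraction of the ball into itself. By (5.2), every solution on $(b,\infty)$ lies in the ball. So there is exactly one.

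*Continuation.* Let $\phi_0$ be a solution on $(d,\infty)$, where $d>a$. Letting $t\downarrow d$ in (5.2), we find that $n_d(\phi_0)\le n_d(q)<\infty$, $\|\phi_0\|_{(d)}<\infty$ and $\|\Gamma_d\|<1$. Fix $\theta\in(\|\Gamma_d\|,1)$ and put $n^2=n_d(q)^2+1$.

For small $h>0$, let $|\cdot|$ be the norm of $L^2((d-h,d);c^2)$. Consider the complete metric space of extensions $\phi$ of $\phi_0$ to $(d-h,\infty)$ with $|\phi|\le1$. For $d-h<t<d$ we have $Q_t=Q_d+Q_{t,d}$, so
$$\|\Gamma_t\|^2\le\|\Gamma_d\|^2+hn^2\le\theta^2$$
when $h$ is small. Two such extensions satisfy $n_t(\phi-\psi)\le|\phi-\psi|$ and $\|\phi-\psi\|_{(t)}\le h^{1/2}|\phi-\psi|$. Therefore
$$|\mathcal N\phi|\le C_\theta n^2h^{1/2},\qquad|\mathcal N\phi-\mathcal N\psi|\le C_\theta h^{1/2}(n+n^2h^{1/2})\,|\phi-\psi|.$$
Also $|q|\to0$ as $h\to0$. Thus, for all sufficiently small $h$, the map $\phi\mapsto q-\mathcal N\phi$ is a strict contraction of this space into itself, and $\phi_0$ extends to a solution on $(d-h,\infty)$. Any solution that extends $\phi_0$ to the left of $d$ has $|\phi|\le1$ for small $h$, so the extension is locally unique.

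*Conclusion.* Any two solutions agree near infinity. By local uniqueness, they agree wherever both are defined. Their union is a solution on a maximal interval $(d,\infty)$, and the continuation step forces $d=a$.

(ii) Clearly (b) implies (a), and (a) implies (c) by (1.5) at $z=0$. Assume (c), and put $\omega=-(\log F)''\ge0$. A concave function with a finite limit at infinity has derivative tending to zero. So two integrations give
$$\log F(x)=-\int_x^\infty(t-x)\omega(t)\,dt.$$
Hence $q=\sqrt\omega$ belongs to the scalar space $X$. Let $\phi$ be its preimage under (i). Since $\mathcal N$ commutes with complex conjugation, uniqueness shows that $\phi$ is real. Then $\Gamma_x$ is self-adjoint, and (1.5) gives (b). $\square$

**Corollary 5.1.** *Every probability law on $\mathbf R$ with a strictly positive log-concave density is the law of the last point of a determinantal random point field with kernel $\int_0^\infty\phi(x+r)\phi(y+r)\,dr$, for some real scalar $\phi$. This applies to the Gaussian and Gumbel laws, and to the Tracy–Widom law for every $\beta>0$.*

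**Proof.** The density is locally Lipschitz. The distribution function is log-concave by Prékopa's theorem that marginals of log-concave functions are log-concave [16]. So condition (c) holds with $a=-\infty$. The Tracy–Widom laws have log-concave densities by [2]. These densities are strictly positive, since the tail asymptotics in [17] show that the support is unbounded in both directions. $\square$

**Example 5.2.** Take $a=0$. Let $q(t)=e^{-t}$ on the intervals $(2j,2j+1)$, for $j=0,1,\dots$, and $q=0$ elsewhere. By Theorem 1.4 there is a field with $q_0=q$, and (1.5) gives
$$F_1''(x)=F_1(x)\Bigl(\Bigl(\int_x^\infty q(t)^2dt\Bigr)^2-q(x)^2\Bigr)$$
almost everywhere. This is negative on those intervals and positive between them. So the density of the last point has infinitely many local maxima, and Theorem 1.3 cannot be strengthened to log-concavity of the densities.
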